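\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\HH}{\overline{\mbox{${\mathcal H}$\kern-5.2pt${\mathcal H}$}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\sX}{\mathscr X}
\newcommand{\tX}{\tilde X}
\newcommand{\tT}{\tilde T}
\newcommand{\hw}{\hat w}
\newcommand{\hv}{\hat v}
\newcommand{\st}{\mathsf t}
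\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sq}{\hfill$\square$\smallskip}
\newcommand{\rmk}{{\bf Comment.\ }}

\begin{document}

\begin{abstract}
We determine the core subalgebra of nil-DAHA for every reduced
irreducible root system and every $q$, roots of unity included.
Cherednik and Orr introduced and described it for $A_1$. In general it
is an explicit bi-graded algebra of $|W|\times|W|$ matrices over a
quantum affine space. It has a finite quadratic presentation and a
PBW basis, indexed in terms of the weak order, which becomes
multiplicative in the associated graded algebra. The rank one form of
the PBW Theorem fails for $A_2$, and the rank one generators do not
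suffice for $A_3$.

We classify the finite-dimensional irreducible modules, decompose the
modules induced from nondegenerate characters of the core affine Hecke
subalgebras, and decide for generic $q$ which of them extend to
nil-DAHA. The spinor-polynomial representation is core-induced in any
rank, as Cherednik and Orr expected. This gives a construction of the
Toda-Dunkl operators and the spinor $q$-Whittaker function within
nil-DAHA.
\end{abstract}

\title[The core subalgebra of nil-DAHA]
{The core subalgebra of nil-DAHA for arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

The subject of this paper is the core subalgebra of the nil-DAHA $\HH$
attached to a reduced irreducible root system $R$, and its role in the
theory of nonsymmetric $q$-Whittaker functions. We work in the twisted
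setting, as in \cite{ChO2}.

\medskip
{\bf Earlier work.}
For $A_1$, Cherednik and Orr \cite{ChO1} defined the core as the
intersection of two transitional subalgebras of $\HH$. Their main
theorem (Theorem 4.3 there) gives its defining relations, a PBW basis
and the associated graded algebra, and extends certain core-induced
modules to $\HH$. They used it to construct the spinor-polynomial
module and the spinor Whittaker function algebraically
(Theorems 5.3 and 5.4).

For arbitrary $R$, the spinor Whittaker function and the Toda-Dunkl
operators were obtained in \cite{ChO2} as limits from the $q,t$-theory.
The coefficients of this function were interpreted in \cite{FMO}.
For simply-laced $R$, the resulting matrices over a $q$-Heisenberg
algebra were realized geometrically in \cite{Or}, and computed for
minuscule weights in \cite{KNOS}. Kato \cite{Ka} embedded the
equivariant $K$-theory of the affine Grassmannian, a spherical
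counterpart of $\HH$, in such an algebra. The introduction to
\cite{ChO2} proposes a theory of core subalgebras in any rank, in which
the spinor-polynomial (pseudo-polynomial) modules would be induced.
To our knowledge, such a theory has not appeared.

\medskip
{\bf Structure of the core.}
Let $\bH$ be the $0$-Hecke algebra of the Weyl group $W$, with its two
standard bases $\{T_w\}$ and $\{T'_w\}$, where $T_i'=T_i+1$. For dominant
weights $\la,\mu$, let $C_{\la,\mu}$ be the algebra of linear operators
in $\bH$ that preserve the left ideals
$$
\bH T'_z\ \ (z\in W,\ z\la=\la)\quad\text{and}\quad
\bH T_z\ \ (z\in W,\ z\mu=\mu).
$$
Our main result, Theorem \ref{MAIN}, states that the core is
$$
\cC=\bigoplus_{\la,\mu\in P_+}C_{\la,\mu}\,x^\la y^\mu,\qquad
y^\mu x^\la=q^{-(\la,\mu)}x^\la y^\mu .
$$
The theorem also gives a PBW basis of explicit words, defining
relations, and the associated graded algebra. By Theorem \ref{LOCAL},
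all this holds for every $q$, and $\cC$ and $\HH$ have a common
localization, the full matrix algebra over the quantum torus in $x,y$.

The answer is not the one suggested by rank one. For $A_1$ the core is
the product of its two affine Hecke subalgebras. This is false for
$A_2$, and for $A_3$ these subalgebras do not even generate the core
(Proposition \ref{FAIL}).

\medskip
{\bf Induced modules.}
The nondegenerate characters of a core affine Hecke subalgebra are
indexed by $w\in W$ and $\xi\in\operatorname{Hom}(P,\C^*)$. The induced
module has full size for $w=w_0$, collapses to a line when $w_0w$ has
full support, and has intermediate size otherwise. For generic $q$ it
extends to $\HH$ exactly when $w=w_0$ and $\xi$ is trivial on the root
lattice (Theorem \ref{DECOMP}). Theorem \ref{IRR} describes the
finite-dimensional irreducible modules. Theorem \ref{WHIT} shows that
the spinor-polynomial module is core-induced and that the function
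from \cite{ChO2} is the corresponding reproducing kernel.

\medskip
{\bf The method.}
Three known tools are used: the creation formula for the nonsymmetric
$q$-Hermite polynomials \cite{Ion,ChF,ChO2}, alcove walk bases
\cite{Go,Vi1,Vi2}, and the $0$-Hecke version of Lusztig's periodic module
\cite{Lu} (cf.\ \cite{HST,Or}). The $q$-commutation of $x$ and $y$ is
familiar in the symmetric theory from quantum $Q$-systems \cite{DK}.
We compute the Shapovalov form in the periodic module and find that it
turns one transitional subalgebra into the matrix adjoint of the other.
Their intersection can then be read off from the weak order. The same
form gives a short new proof of the existence of the Toda-Dunkl
operators, a result of \cite{ChO2}.

\section{\sc Nil-DAHA}
\subsection{\bf Main definitions}
Let $R\subset\R^n$ have simple roots $\al_i$, fundamental weights $\om_i$,
root lattice $Q$ and weight lattice $P$, and let $\rho=\sum\om_i$. Short
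roots have $(\al,\al)=2$. The letters $a,b,c$ denote elements of $P$, and
$\la,\mu,\kappa$ denote elements of the dominant cone $P_+$. We write
$b_+$ for the dominant weight in $Wb$, and $w_b$ for the longest $w\in W$
with $wb_+=b$. Thus $w_0$ is the longest element of $W$. We put
$b^*=-w_0b$.

\subsubsection{\sf Weyl groups}
Let
$$
N(w)=\{\al\in R_+: w\al<0\},\qquad R_\la=\{\al\in R_+:(\al,\la)=0\}.
$$
The stabilizer of $\la$ is $W_\la$, and
$W^\la=\{u:N(u)\cap R_\la=\emptyset\}$. Each $w\in W$ is uniquely $uz$ with
$u\in W^\la$, $z\in W_\la$, and then $N(z)=N(w)\cap R_\la$.

The affine roots are $[\al,j(\al,\al)/2]$ for $\al\in R$, $j\in\Z$. We set
$\al_0=[-\vartheta,1]$, where $\vartheta$ is the highest short root. The
group $\hat W=W\ltimes P$ acts by $w\st_b[z,k]=[wz,k-(z,b)]$. It is
generated by $s_0,\dots,s_n$ and the group $\Pi$ of elements of length
zero. For $\al\in R_+$ put
$$
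h_\al(w\st_b)=\begin{cases}(b,\al^\vee)+1,&\al\in N(w),\\
(b,\al^\vee),&\al\notin N(w).\end{cases}
$$
This is the value of $\lceil-(z,\al^\vee)\rceil$ on the image of the
fundamental alcove under $(w\st_b)^{-1}$. Counting separating walls gives
\begin{equation}\label{dist}
l(\hw\hv^{-1})=\sum_{\al>0}|h_\al(\hw)-h_\al(\hv)|.
\end{equation}
Write $\hv\preceq\hw$ if $h_\al(\hv)\le h_\al(\hw)$ for all $\al>0$. This
preorder is invariant under right multiplication by $\st_b$.
By (\ref{dist}),
\begin{equation}\label{add}
\hat u\preceq\hv\preceq\hw\ \Rightarrow\
l(\hw\hat u^{-1})=l(\hw\hv^{-1})+l(\hv\hat u^{-1}).
\end{equation}
For $v,w\in W$ and $\la\in P_+$, the definition gives
\begin{equation}\label{weak}
v\preceq w\st_\la\ \Leftrightarrow\ N(v)\cap R_\la\subset N(w).
\end{equation}

\subsubsection{\sf The algebra and its automorphisms}
Let $\C_q=\C[q^{\pm1/(2m)}]$, where $m(P,P)\subset\Z$, and let $\FF$ be its
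field of fractions. The {\em nil-DAHA} $\HH$ is generated over $\C_q$ by
the group $\{X_b\}\cong P$, the group $\Pi$, and $T_0,\dots,T_n$. Put
$T_i'=T_i+1$ and $X_{[b,k]}=q^kX_b$. The relations are the braid relations
and
\begin{gather*}
T_iT_i'=0,\qquad \pi X_b\pi^{-1}=X_{\pi(b)},\qquad
\pi T_i\pi^{-1}=T_j\ \text{ if }\pi(\al_i)=\al_j,\\
T_iX_b=X_{s_i(b)}T_i+\frac{X_{s_i(b)}-X_b}{1-X_{\al_i}}.
\end{gather*}
We refer to \cite{Ch1,ChF,ChO2} for the standard facts in this
subsection. Reduced decompositions define $T_{\hw}$ and $T'_{\hw}$. Each
family is a basis of the $\C$-algebra $\cH=\lan T_i,\Pi\ran$, and
$\{X_bT_{\hw}\}$ is a basis of $\HH$. The elements with $\hw\in W$ span
the finite $0$-Hecke algebra $\bH$.

The anti-involution $\diamond$ fixes $X_b$, $T_i$ and inverts the elements
of $\Pi$. The automorphism $\tau_+$, conjugation by the Gaussian, fixes
$X_b$ and $T_1,\dots,T_n$, and
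\begin{equation}\label{tau}
\tau_+(T_0)=X_{\al_0}^{-1}T_0',\qquad
\tau_+(\pi)=q^{-(b,b)/2}X_b\,\pi\ \text{ for }\pi\in\Pi\cap\st_bW.
\end{equation}
For $h\in\cH$ we write $\tilde h=\tau_+(h)$, and
$\tilde\cH=\tau_+(\cH)$. The relations are also preserved by
$$
\eta:\ q^{1/(2m)}\mapsto q^{-1/(2m)},\quad X_b\mapsto X_{-b},\quad
T_i\mapsto-T_i',\quad \pi\mapsto\det(\pi)\,\pi,
$$
where $\det$ is the determinant of the image in $W$. On the generators
one checks that $\diamond\tau_+\diamond=\tau_+^{-1}=\eta\tau_+\eta$. Hence
$\psi=\tau_+\diamond$ is an anti-involution and $\theta=\tau_+\eta$ is an
involution.

\subsubsection{\sf Alcove walks}
Let $\zeta\in\R^n$ be regular and let $\hw=\pi s_{i_l}\cdots s_{i_1}$ be
reduced. Let $\beta_p\in R$ be the nonaffine part of
$s_{i_1}\cdots s_{i_{p-1}}(\al_{i_p})$. Put
$$
T^\zeta_{\hw}=\pi\,g_l\cdots g_1,\qquad
g_p=\begin{cases}T_{i_p},&(\beta_p,\zeta)>0,\\
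T'_{i_p},&(\beta_p,\zeta)<0.\end{cases}
$$
The following is known; see \cite{Go,Vi1,Vi2}. The element
$T^\zeta_{\hw}$ does not depend on the reduced decomposition, and equals
$T_{\hw}$ plus shorter terms. If $v\in W$ is the image of $\hv$, then
\begin{equation}\label{walk}
T^{v\zeta}_{\hw}\,T^\zeta_{\hv}=
\begin{cases}T^\zeta_{\hw\hv},&l(\hw\hv)=l(\hw)+l(\hv),\\
0,&\text{otherwise.}\end{cases}
\end{equation}
The sum $Z_\la=\sum_{b\in W\la}T^\zeta_{\st_b}$ is central in $\cH$ and
independent of $\zeta$. (For a generic Hecke parameter these sums are
conjugate to each other, and central by Bernstein's theorem.)

Reversing a word gives $(T^\zeta_{\st_b})^\diamond=T^{-\zeta}_{\st_{-b}}$, so
$Z_\la^\diamond=Z_{\la^*}$. Also
$\eta(T^\zeta_{\st_b})=T^{-\zeta}_{\st_b}$. We set
\begin{equation}\label{YX}
Y_b=T^{\rho}_{\st_b},\qquad
\tX_b=\tT^{-\rho}_{\st_b}=\psi(Y_{-b})=\theta(Y_b).
\end{equation}
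For $A_1$, the elements $Y_{\om},Y_{-\om},\tX_{\om},\tX_{-\om}$ are
$Y,Y',\tX,\tX'$ from \cite{ChO1}, and the next definition is the one
given there.

\begin{definition}
The {\sf transitional subalgebras} of $\HH$ are the $\C_q$-algebras
$\cA_Y=\lan\tilde\cH,Y_b\ran$ and $\cA_X=\lan\cH,\tX_b\ran$, where $b$ runs
over $P$. The {\sf core subalgebra} is $\cC=\cA_Y\cap\cA_X$. The
{\sf core affine Hecke subalgebras} are $\cC_Y=\lan\bH,Y_b\ran$ and
$\cC_X=\lan\bH,\tX_b\ran$.
\end{definition}

Both $\psi$ and $\theta$ interchange $\cA_Y$ with $\cA_X$ and $\cC_Y$ with
$\cC_X$. In particular they preserve $\cC$.

\subsection{\bf Polynomial representation}
The module $\sX=\C_q[X_b]$ is induced from the character $T_i\mapsto0$,
$\pi\mapsto1$ of $\cH$. It is faithful, and $T_i$ acts as
$(1-X_{\al_i})^{-1}(s_i-1)$.

\subsubsection{\sf The q-Hermite polynomials}
Let $\overline E_b$ be the nonsymmetric Macdonald polynomial $E_b$ at
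$t=0$, and put $e_b=q^{-(b,b)/2}\overline E_b$. We need three known facts
\cite{Ion,Ch2,ChF,ChO2}. First, the $e_b$ with $b_+\le\la$ (dominance
order) form a basis of the span of the $X_b$ with $b_+\le\la$. Second,
\begin{equation}\label{create}
e_b=\tT'_{\hw}(1)\quad\text{for any }\hw\in\st_bW.
\end{equation}
Third,
\begin{equation}\label{eigen}
Y_a(e_b)=\begin{cases}q^{-(a_+,b_+)}e_b,&w_b(a_+)=a,\\
0,&\text{otherwise.}\end{cases}
\end{equation}
Formula (\ref{eigen}) is the limit of the eigenvalue
$q^{-(a,b)}t^{(a_+-w_b^{-1}a,\,\rho^\vee)}$ on $E_b$ of the usual operator
$Y_a$ multiplied by $t^{l(\st_a)/2}$.

Let $\sX_\la$ be the span of the $e_b$ with $b\in W\la$. By (\ref{eigen}),
$Z_\kappa$ acts on $\sX_\la$ as $q^{-(\kappa,\la)}$.

\subsubsection{\sf The constant term pairing}
Let $\Delta=\prod(1-X_{\tilde\al})$, the product over the positive affine
roots, and put
$\lan f,g\ran_\circ=\operatorname{ct}(fg\Delta)/\operatorname{ct}(\Delta)$,
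where ct is the constant term. This form is nondegenerate, since
$f\Delta\ne0$ for $f\neq0$. It induces $\diamond$, since $\Delta$ is
$\Pi$-invariant and $\Delta/(1-X_{\al_i})$ is $s_i$-invariant. From
$Z_\kappa^\diamond=Z_{\kappa^*}$ we obtain
\begin{equation}\label{orth}
\lan\sX_\la,\sX_\mu\ran_\circ=0\quad\text{unless }\mu=\la^*.
\end{equation}
In particular $\lan f,g\ran_\circ$ is the coefficient of $e_0=1$ in $fg$,
so it lies in $\C_q$.

\section{\sc Matrix realization}
\subsection{\bf Operators in the finite Hecke algebra}
For $g,h\in\bH$, let $(g|h)$ be the coefficient of $T_{w_0}$ in
$g^\diamond h$. This form is symmetric. Applying (\ref{walk}) to
$T'_{u^{-1}}T_v=T^{-\rho}_{u^{-1}}T_v^{-v^{-1}\rho}$, we get
\begin{equation}\label{dual}
(T'_u\,|\,T_v)=\delta_{v,uw_0}.
\end{equation}
The adjoint of $\phi\in\End(\bH)$ is denoted by $\phi^\dag$.

Let $p_a$ be the coordinate projection, in the basis $\{T_w\}$, onto the
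span of the $T_w$ with $wa_+=a$. Define $p'_a$ in the same way in the
basis $\{T'_w\}$. By (\ref{dual}), $(p'_{-a})^\dag=p_a$. Let $E_{wv}$ be the
matrix unit in the basis $\{T'_w\}$ that sends $T'_v$ to $T'_w$. We write
$\bH_\la$ for the span of the $T_z$ with $z\in W_\la$, and
$S_\la=T'_{w_\la}=\sum_{z\in W_\la}T_z$.

Define subalgebras of $\End(\bH)$ by
\begin{align*}
C'_\la&=\{\phi:\ \phi(\bH T'_z)\subset\bH T'_z\text{ for all }z\in W_\la\},\\
C_\mu&=\{\phi:\ \phi(\bH T_z)\subset\bH T_z\text{ for all }z\in W_\mu\},
\qquad C_{\la,\mu}=C'_\la\cap C_\mu .
\end{align*}
They depend only on the supports of $\la,\mu$ and grow with these
supports. For regular $\la,\mu$ they equal $\End(\bH)$.

The ideal $\bH T'_z$ is spanned by the $T'_w$ with $N(w)\supset N(z)$, and
likewise for $\bH T_z$. Therefore
\begin{equation}\label{incid}
C'_\la=\operatorname{span}\{E_{wv}:\ N(v)\cap R_\la\subset N(w)\},
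\end{equation}
and $C_\la$ has the same description in the basis $\{T_w\}$. The operator
$E_{wv}^\dag$ is the matrix unit $T_{ww_0}\mapsto T_{vw_0}$, and
$N(ww_0)=R_+\setminus N(w)^*$. Hence
\begin{equation}\label{Cdag}
(C'_\la)^\dag=C_{\la^*}.
\end{equation}

\rmk
The algebra $C_{0,\rho}=C'_0$ is the incidence algebra of the weak order.
The definition resembles that of the Hecke group algebra of Hivert and
Thi\'ery (see \cite{HST}), where conditions are imposed only for simple
reflections.

\subsection{\bf The periodic module}
Let $\mathbb T$ be the quantum torus over $\C_q$ with basis $x^ay^b$
$(a,b\in P)$ and relation $y^bx^a=q^{-(a,b)}x^ay^b$. The algebra
$\cD=\End(\bH)\otimes_\C\mathbb T$ acts in $\cM=\bH\otimes_\C\C_q[x^a]$ by
$$
\phi\,x^ay^b\,(hx^c)=q^{-(b,c)}\phi(h)\,x^{a+c}.
$$
We supply $\cM$ with the symmetric form
\begin{equation}\label{form}
\lan gx^a,hx^b\ran=q^{-(a^*,b)}(g|h).
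\end{equation}
The adjoint of $\phi\,x^ay^b$ is
$(\phi\,x^ay^b)^\dag=\phi^\dag x^{b^*}y^{a^*}$. Let $\cM^{\rm reg}$ be the
span of the $\bH x^\la$ with $\la\in\rho+P_+$.

\begin{lemma}\label{REG}
An element of $\cD$ that vanishes on $\cM^{\rm reg}$ is zero. An element
of $\cM$ orthogonal to $\cM^{\rm reg}$ is zero. The same holds over $\FF$.
\end{lemma}
{\it Proof.}
The functions $\la\mapsto q^{-(b,\la)}$, $b\in P$, are distinct characters
of the semigroup $\rho+P_+$, so they are linearly independent. The form
$(\cdot|\cdot)$ is nondegenerate.\sq

Put $[w\st_b]=T'_wx^b$. From now on we regard $\sX$ as a subspace of $\cM$ by
\begin{equation}\label{ident}
e_b=[w_b\st_{b_+}].
\end{equation}
Then $1=S_0$, the space $\sX_\la$ is spanned by $\bH S_\la x^\la$, and
$\cM^{\rm reg}\subset\sX$.

Let $\cR$ be the subalgebra of those $A\in\HH$ that act in $\sX$ as the
restriction of an element of $\cD$. This element is unique by
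Lemma \ref{REG}, and it determines $A$ because $\sX$ is faithful. So we
can identify $\cR$ with a subalgebra of $\cD$. We will see later that
$\cR=\HH$.

\begin{proposition}\label{MATRIX}
(i) One has $\cA_Y\subset\cR$. Explicitly, $Y_a=p'_a\,y^{a_+}$ and
\begin{equation}\label{period}
\tilde\pi[\hw]=[\pi\hw],\qquad
\tT'_i[\hw]=\begin{cases}[s_i\hw],&\hw\preceq s_i\hw,\\
[\hw],&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\bH$ acts in $\cM$ by left multiplication.

(ii) The form (\ref{form}) restricted to $\sX$ induces $\psi$ on $\HH$.

(iii) The algebra $\cR$ is $\psi$-invariant, and $\psi(A)=A^\dag$ for
$A\in\cR$. Hence $\cA_X=\cA_Y^\dag\subset\cR$ and $\tX_a=p_a\,x^{a_+}$.
\end{proposition}

{\it Proof.}
($i$) The formula for $Y_a$ restates (\ref{eigen}). The operators defined
by (\ref{period}) commute with all $x^b$, so they lie in
$\End(\bH)\otimes\C[x^b]$. We compare them with $\tilde\pi,\tT_i'$ on $\sX$.

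The elements $\hw=w_b\st_{b_+}\in\st_bW$ are exactly those with
$h_\al(\hw)\ge1$ for all $\al$. For them $[\hw]=\tT'_{\hw}(1)$ by
(\ref{create}). By (\ref{dist}), left multiplication by $\pi$ changes no
$h_\al$, and left multiplication by $s_i$ changes exactly one of them, by
$\pm1$. Thus all $h_\al(s_i\hw)$ are nonnegative and their sum is
$l(s_i\hw)$. It follows that $l(s_i\hw)>l(\hw)$ if and only if
$\hw\preceq s_i\hw$. In that case $s_i\hw$ again has all $h_\al\ge1$ and
$T_i'T'_{\hw}=T'_{s_i\hw}$. Otherwise $T'_iT'_{\hw}=T'_{\hw}$. This proves
(\ref{period}).

($ii$) Let $\epsilon$ be the functional on $\sX$ with $\epsilon(e_b)=1$ for
all $b$. By (\ref{period}), $\epsilon\circ\tT'_{\hw}=\epsilon$. For
$A=X_bT'_{\hw}$ we have $\psi(A)=\tT'_{\hw^{-1}}X_b$, so
$\epsilon(A(1))=\epsilon(X_b)=\epsilon(\psi(A)(1))$. By linearity the outer
terms agree for all $A$. Replacing $A$ by $gAf$, where $f,g$ are Laurent
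polynomials, we see that the form $\epsilon(fg)$ induces $\psi$.

It remains to show that $\epsilon(fg)=\lan f,g\ran$. For dominant $\la$ one
has $\tX_\la=\tT'_{\st_\la}$, so $\tX_\la(1)=S_\la x^\la$. Take
$f=hS_\la x^\la=h\tX_\la(1)$ and $g=kx^\mu\in\sX_\mu$, where $h,k\in\bH$. Then
$$
\epsilon(fg)=\epsilon(Y_{-\la}h^\diamond g)
=q^{-(\la^*,\mu)}\,\epsilon\bigl(p'_{-\la}(h^\diamond k)\,x^\mu\bigr).
$$
The last factor is the sum of the coefficients of $T'_w$ in $h^\diamond k$
over $w\in W_\la w_0$. By (\ref{dual}) it equals
$(S_\la|h^\diamond k)=(hS_\la|k)$, as required.

($iii$) For $A\in\cR$ and $f\in\sX$, part ($ii$) shows that
$\psi(A)f-A^\dag f$ is orthogonal to $\sX$. It vanishes by Lemma \ref{REG}.
The formula for $\tX_a$ follows from (\ref{YX}).\sq

Summing over orbits gives $y^\la=Z_\la$ and $x^\la=\tau_+(Z_\la)$. We also
obtain
\begin{equation}\label{atoms}
\tX_c(1)=\sum_{w:\ wc_+=c}T_w\,x^{c_+}.
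\end{equation}
These are the vectors $T_uS_\la x^\la$ with $u\in W^\la$, so they form a
basis of $\sX$.

\section{\sc The core subalgebra}
\subsection{\bf Main theorem}
For $\la,\mu\in P_+$ let
$$
\Sigma_{\la,\mu}=\{(w,v)\in W\times W^{\la+\mu}:\
N(v)\cap(R_\la\cup R_\mu)\subset N(w)\}.
$$
Given such a pair, write $v=uz$ with $u\in W^\mu$, $z\in W_\mu$, and put
\begin{equation}\label{G}
G^{\la,\mu}_{w,v}=\tT^{\,-u\rho}_{w\st_\la v^{-1}}\;Y_{v\mu}\ \in\cA_Y.
\end{equation}

Let $\mathbb B$ be the set of pairs $\sigma=(\la,\mu)$ in which each of
$\la,\mu$ is a sum of distinct fundamental weights. It is a Boolean
lattice, with operations $\vee$ and $\wedge$.

The {\em order filtration} of $\HH$ gives $X_bT_{\hw}$ the order $l(\hw)$.
The algebra $\operatorname{gr}\HH$ has the basis $X_bD_{\hw}$. Here
$D_{\hw}X_b=X_{\hw(b)}D_{\hw}$, and $D_{\hw}D_{\hv}$ is $D_{\hw\hv}$ if the
lengths add and $0$ otherwise.

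\begin{theorem}\label{MAIN}
(i) {\sf (Structure)} As a subalgebra of $\cD$,
$$
\cC=\bigoplus_{\la,\mu\in P_+}C_{\la,\mu}\otimes\C_q\,x^\la y^\mu .
$$

(ii) {\sf (PBW Theorem)} The elements $G^{\la,\mu}_{w,v}$ with
$(w,v)\in\Sigma_{\la,\mu}$ form a basis of the component of bi-degree
$(\la,\mu)$. The sum of the components with $\la=0$ is $\cC_Y$, and the sum
of those with $\mu=0$ is $\cC_X$.

(iii) {\sf (Defining relations)} The algebra $\cC$ is generated by the
elements $[\phi,\sigma]=\phi\,x^\la y^\mu$, where
$\sigma=(\la,\mu)\in\mathbb B$ and $\phi\in C_{\la,\mu}$. Defining relations
are linearity in $\phi$, the relation $[1,0]=1$, and
\begin{equation}\label{rel}
[\phi,\sigma]\,[\phi',\sigma']=
q^{(\mu\vee\mu',\,\la\wedge\la')-(\mu,\la')}\,
[\phi\phi',\sigma\vee\sigma']\,[1,\sigma\wedge\sigma'].
\end{equation}

(iv) {\sf (Graded algebra)} The symbol of $G^{\la,\mu}_{w,v}$ in
$\operatorname{gr}\HH$ is
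\begin{equation}\label{symb}
q^{-(\la,\la)/2}\,X_{w\la}\,D_{w\st_{\la+\mu}v^{-1}}.
\end{equation}
These symbols form a basis of $\operatorname{gr}\cC$. The product of two of
them is zero or a power of $q$ times a third. The $\C_q$-module $\HH/\cC$
is free.
\end{theorem}

For $A_1$ the components have ranks $2,3,3,4$, in agreement with
\cite[Theorem 4.3]{ChO1}. For $A_2$ the ranks are as follows, up to
symmetry:
$$
\begin{array}{ccccccc}
(0,0)&(0,\om_1)&(0,\rho)&(\om_1,\om_1)&(\om_1,\om_2)&(\om_1,\rho)&(\rho,\rho)\\
6&11&17&18&19&27&36
\end{array}
$$

\subsubsection{\sf The matrices of the PBW elements}
\begin{lemma}\label{KEY}
One has $G^{\la,\mu}_{w,v}=\phi_{w,v}\,x^\la y^\mu$, where the operators
$\phi_{w,v}$, $(w,v)\in\Sigma_{\la,\mu}$, form a basis of $C_{\la,\mu}$.
\end{lemma}

{\it Proof.}
We begin with a bound for $\cA_Y$. Let $\cU\subset\cD$ be the span of the
elements $E_{wv}\,x^by^\mu$ with $v\preceq w\st_b$ and $\mu\in P_+$. It is a
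subalgebra, because $\preceq$ is transitive and invariant under right
translations. By Proposition \ref{MATRIX} it contains $\tilde\pi$, $\tT'_i$
and $Y_a$. Therefore
\begin{equation}\label{upper}
\cA_Y\subset\cU.
\end{equation}
By (\ref{weak}) and (\ref{incid}), for dominant $\la,\mu$ the component of
$\cU$ of bi-degree $(\la,\mu)$ is $C'_\la\otimes\C_q\,x^\la y^\mu$.

{\sf The matrix.} Let $(w,v)\in\Sigma_{\la,\mu}$ and $v=uz$ as in (\ref{G}).
Since $N(z)=N(v)\cap R_\mu\subset N(w)$, formula (\ref{weak}) gives
$$
z\preceq v\preceq w\st_\la\quad\text{and}\quad
z\preceq z\st_\la\preceq w\st_\la .
$$
Apply (\ref{add}) and (\ref{walk}) to both chains. Since $T'_u=T^{-\rho}_u$,
we obtain
\begin{equation}\label{key}
\tT^{\,-u\rho}_{w\st_\la v^{-1}}\,T'_u=\tT^{\,-\rho}_{w\st_\la z^{-1}}
=T'_{wz^{-1}}\,\tX_{z\la}.
\end{equation}
Now $\bH=\bigoplus_{u'\in W^\mu}T'_{u'}\bH_\mu$, and $p'_{v\mu}$ is the
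projection onto $T'_u\bH_\mu$. Proposition \ref{MATRIX} and (\ref{key})
give $G^{\la,\mu}_{w,v}=\phi_{w,v}\,x^\la y^\mu$, where
\begin{equation}\label{phi}
\phi_{w,v}(T'_{u'}\,g)=\delta_{u,u'}\,T'_{wz^{-1}}\,p_{z\la}(g)
\qquad(u'\in W^\mu,\ g\in\bH_\mu).
\end{equation}

{\sf Membership.} We have $\phi_{w,v}\in C'_\la$ by (\ref{upper}). For
$z'\in W_\mu$, the ideal $\bH T_{z'}$ is the sum of the spaces
$T'_{u'}\bH_\mu T_{z'}$, and $p_{z\la}$ preserves $\bH_\mu T_{z'}$. So
(\ref{phi}) shows that $\phi_{w,v}\in C_\mu$.

{\sf Basis.} The elements $B_v=T'_uT_z$, where $v=uz\in W^{\la+\mu}$, form a
basis of $\bH$ as a right $\bH_{\la+\mu}$-module. On $\bH_\mu$ the operator
$p_{z\la}$ is the projection onto $T_z\bH_{\la+\mu}$. Thus $\phi_{w,v}$ is
the right $\bH_{\la+\mu}$-linear map with
\begin{equation}\label{phiB}
\phi_{w,v}(B_{v'})=\delta_{v,v'}\,T'_{wz^{-1}}T_z .
\end{equation}

Fix $v$, and let $z_1\in W_\la$ be given by $N(z_1)=N(v)\cap R_\la$. Then
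$(w,v)\in\Sigma_{\la,\mu}$ means that $N(w)\supset N(z)\cup N(z_1)$. We claim
that the elements $T'_{wz^{-1}}T_z$ for these $w$ form a basis of
$$
I_v=\bH T_z\cap\bH T'_{z_1}.
$$
Put $\zeta=-z^{-1}\rho$. A positive root $\al$ has $(\al,\zeta)>0$ exactly
when $\al\in N(z)$. Also $N(z)\cap N(z_1)=N(v)\cap R_{\la+\mu}=\emptyset$.
Hence $T^\zeta_z=T_z$ and $T^\zeta_{z_1}=T'_{z_1}$. By (\ref{walk}),
$$
T'_{wz^{-1}}T_z=T^\zeta_w=T^{z_1\zeta}_{wz_1^{-1}}\,T'_{z_1}\ \in I_v .
$$
These elements are independent, since $T_w^\zeta$ has leading term $T_w$.
Conversely, let $h\in I_v$. Its terms of maximal length have the same
indices in the bases $\{T_w\}$ and $\{T'_w\}$. So each such index $w$
satisfies $N(w)\supset N(z)\cup N(z_1)$. Subtracting multiples of the
corresponding $T^\zeta_w$ and using induction on the length proves the
claim. The case $w=v$ shows that $B_v\in I_v$.

Now let $\phi\in C_{\la,\mu}$. For $s_i\in W_{\la+\mu}$ it preserves
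$\bH T'_i$ and $\bH T_i$. These are the image and the kernel of right
multiplication by the idempotent $T_i'$. Hence $\phi$ is right
$\bH_{\la+\mu}$-linear. It also preserves $I_v$, so $\phi(B_v)\in I_v$. By
the claim and (\ref{phiB}), $\phi$ is a unique linear combination of the
$\phi_{w,v}$.\sq

\subsubsection{\sf Proof of the theorem}
($i,ii$) By (\ref{upper}) and Proposition \ref{MATRIX},
$\cC\subset\cU\cap\cU^\dag$. Both $\cU$ and $\cU^\dag$ are bi-graded. The
first has only dominant $y$-degrees and the second only dominant
$x$-degrees. With (\ref{Cdag}) this gives
\begin{equation}\label{UU}
\cU\cap\cU^\dag=\bigoplus_{\la,\mu\in P_+}C_{\la,\mu}\otimes\C_q\,x^\la y^\mu .
\end{equation}
By Lemma \ref{KEY}, this space lies in $\cA_Y$. It is $\dag$-invariant, so
it also lies in $\cA_X$. This proves ($i$) and the first claim of ($ii$).
Since $G^{0,\mu}_{w,v}\in\bH Y_{v\mu}$, the components with $\la=0$ add up
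to $\cC_Y$. Apply $\dag$ to obtain the claim for $\cC_X$.

($iii$) Relations (\ref{rel}) hold in $\cD$. Take any word in the abstract
generators and apply (\ref{rel}) to consecutive pairs, from right to
left. The first factor then carries the join of all the indices, and
all other factors have $\phi=1$. Repeat this for the remaining factors.
Up to a power of $q$, the word becomes
$$
[\phi,\sigma_1][1,\sigma_2]\cdots[1,\sigma_r],\qquad
\sigma_1\ge\sigma_2\ge\dots\ge\sigma_r .
$$
Apart from trailing zeros, this chain is determined by its sum
$(\la,\mu)$, and $C_{\sigma_1}=C_{\la,\mu}$. So the component $(\la,\mu)$ of
the abstract algebra is a quotient of $C_{\la,\mu}\otimes\C_q$. By ($i$) it
maps isomorphically onto that of $\cC$.

($iv$) For $\hw\in\st_bW$ put $\gamma(\hw)=q^{-(b,b)/2}X_b$. Then
$\gamma(\hw\hv)=\gamma(\hw)\,\hw(\gamma(\hv))$. Together with (\ref{tau}),
this shows that the symbol of $\tT^\zeta_{\hw}$ is $\gamma(\hw)D_{\hw}$. The
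symbol of $Y_{v\mu}$ is $D_{v\st_\mu v^{-1}}$. Since
$v\preceq v\st_\mu\preceq w\st_{\la+\mu}$, the lengths of $w\st_\la v^{-1}$ and
$v\st_\mu v^{-1}$ add. This gives (\ref{symb}).

The element $w\st_{\la+\mu}v^{-1}=wv^{-1}\st_{v(\la+\mu)}$ determines
$\la+\mu$, then $v\in W^{\la+\mu}$, then $w$. The weight $w\la$ determines
$\la$. So the symbols are distinct basis monomials of
$\operatorname{gr}\HH$, up to powers of $q$. Hence they form a basis of
$\operatorname{gr}\cC$, and the elements (\ref{G}) extend to a basis of
$\HH$. A product of two monomials is zero or a power of $q$ times a
monomial, and here it lies in $\operatorname{gr}\cC$. This completes the
proof.\sq

\subsection{\bf Localization}
\begin{theorem}\label{LOCAL}
(i) One has $\cR=\HH$, that is, $\cC\subset\HH\subset\cD$. For each $A\in\cD$,
the element $x^\kappa y^\kappa A$ lies in $\cC$ if $\kappa$ is a large
multiple of $\rho$.

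(ii) Specialize $q^{1/(2m)}$ to any nonzero complex number. Then the
map $\HH\to\cD$ remains injective. Theorem \ref{MAIN} holds for the
intersection of the transitional subalgebras of the specialized
nil-DAHA.
\end{theorem}

{\it Proof.}
($i$) The second claim holds because $C_{\la,\mu}=\End(\bH)$ for regular
$\la,\mu$. For the first we must show that $X_a\in\cR$.

Suppose that $X_a\sX_\la$ has a nonzero projection onto $\sX_\mu$. By
triangularity, $\mu\le\la+a_+$. The form $\lan\cdot,\cdot\ran_\circ$ is
nondegenerate and $X_a$ is self-adjoint for it. So by (\ref{orth}),
$X_a\sX_{\mu^*}$ has a nonzero projection onto $\sX_{\la^*}$, whence
$\la^*\le\mu^*+a_+$. Thus $\mu-\la$ lies in a finite set $\Gamma\subset P$
depending only on $a$. For regular $\la$ we can write
$$
X_a(hx^\la)=\sum_{b\in\Gamma}A_b(\la)(h)\,x^{\la+b},\qquad
A_b(\la)\in\End(\bH)\otimes\C_q .
$$
Since $\psi(X_a)=X_a$, Proposition \ref{MATRIX}\,($ii$) gives, for regular
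$\la$ and $\mu$,
$$
\sum_{b\in\Gamma}q^{-(b^*,\mu)}A_b(\la)=
\sum_{c\in\Gamma}q^{-(c^*,\la)}A_c(\mu)^\dag .
$$
By the independence of characters, there are $|\Gamma|$ regular weights
$\mu$ for which the matrix $(q^{-(b^*,\mu)})$ is invertible over $\FF$.
Solving the resulting system gives
$A_b(\la)=\sum_{c\in\Gamma}A_{b,c}\,q^{-(c^*,\la)}$, where
$A_{b,c}\in\End(\bH)\otimes\FF$ do not depend on $\la$.

So $X_a$ agrees with $D=\sum A_{b,c}\,x^by^{c^*}$ on $\cM^{\rm reg}$. For
$f\in\sX$ and $g\in\cM^{\rm reg}$ we have
$\lan X_af,g\ran=\lan f,Dg\ran=\lan D^\dag f,g\ran$. By Lemma \ref{REG},
$X_a=D^\dag$ on all of $\sX$.

It remains to remove the denominators. Choose $0\ne d\in\C_q$ with
$dD^\dag\in\cD$. Then $dX_a\in\cR$, so $d\,x^\kappa y^\kappa X_a\in\cC$ for
large $\kappa$. Since $\HH/\cC$ is torsion-free,
$x^\kappa y^\kappa X_a\in\cC$. Therefore $x^\kappa y^\kappa D^\dag\in\cD$, and
$D^\dag\in\cD$.

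($ii$) The algebra $\cH$ is defined over $\C$. Its element $y^\kappa=Z_\kappa$
is not a zero divisor in $\cH$, since it is invertible in $\cD$. For any
$q$ we have $\HH=\bigoplus_b\cH X_b$. So left multiplication by $y^\kappa$
is injective in the specialized $\HH$. The same holds for
$x^\kappa=\tau_+(Z_\kappa)$.

Let $A$ map to zero in the specialized $\cD$. By ($i$), for large $\kappa$
the element $x^\kappa y^\kappa A$ is a linear combination of the elements
(\ref{G}). Their images in $\cD$ remain independent by Lemma \ref{KEY}.
Hence $x^\kappa y^\kappa A=0$, and $A=0$. Finally, the inclusions
$\cA_Y\subset\cU$, $\cA_X\subset\cU^\dag$ and formula (\ref{UU}) persist
under specialization. So the intersection is again spanned by the
elements (\ref{G}), and the rest of the proof of Theorem \ref{MAIN} is
unchanged.\sq

\subsection{\bf Two differences from rank one}
For $A_1$ one has $\cC=\cC_X\cC_Y=\cC_Y\cC_X$, where a product of
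subalgebras means the linear span of the products
\cite[Theorem 4.3]{ChO1}.

\begin{proposition}\label{FAIL}
(i) For $A_2$, neither $\cC_X\cC_Y$ nor $\cC_Y\cC_X$ equals $\cC$.

(ii) For $A_3$, the algebra $\cC$ is not generated by $\cC_X$ and $\cC_Y$.
\end{proposition}

{\it Proof.}
Let $\la=\om_1$. By (\ref{phiB}), $C_{\la,\la}$ consists of all right
$\bH_\la$-linear operators. So it maps onto $\End(V)$, where
$V=\bH\otimes_{\bH_\la}\C$ for any character of $\bH_\la$. Take
$T_2\mapsto-1$ and, for $A_3$, also $T_3\mapsto0$. The space $V$ has the
bases $v_j=T_j\cdots T_1\otimes1$ and $v'_j=T'_j\cdots T'_1\otimes1$, where
$0\le j\le n$. For $c\in W\la$, the operators $p_c$ are diagonal in the
first basis and the $p_c'$ in the second. A word in $T_i,\tX_b,Y_b$ of
bi-degree $(\la,\la)$ involves exactly one $p_c$ and one $p'_{c'}$ with
$c,c'\in W\la$.

($i$) Here $v'_2=v_1+v_2$. The line $\C v'_2$ is invariant under $\bH$ and
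the $p'_c$. The plane $\C v_1+\C v_2$ is invariant under $\bH$ and the $p_c$.
So no element of $\cC_X\cC_Y$ of bi-degree $(\la,\la)$ sends $v_2'$ to
$v_0$. For the other order apply $\theta$.

($ii$) Here $v'_2=v_1+v_2$ and $v'_3=v_1+v_2+v_3$. Consider the
$\bH$-submodules
$$
\C v_3\ \subset\ \C v'_2+\C v'_3\ \subset\ \C v_1+\C v_2+\C v_3 .
$$
The outer two are invariant under the $p_c$, and the middle one under the
$p'_c$. In either order of the two projections, every word of bi-degree
$(\la,\la)$ sends $v_3$ into $\C v_1+\C v_2+\C v_3$. So no linear
combination of such words sends $v_3$ to $v_0$.\sq

\section{\sc Induced representations}
Since $C_{0,\mu}\subset C'_0$, the algebra $\cC_Y$ consists of triangular
matrices in the basis $\{T'_w\}$ ordered by length. For $w\in W$ and a
monoid homomorphism $\xi:P_+\to(\C,\times)$, we therefore have a character
$$
\chi_{w,\xi}(\phi\,y^\mu)=\xi(\mu)\cdot
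\bigl(\text{the coefficient of $T'_w$ in $\phi(T'_w)$}\bigr).
$$
It sends $Y_b$ to $\xi(b_+)$ if $b\in wP_+$, and to $0$ otherwise. We call it
{\em nondegenerate} if $\xi$ does not vanish; then $\xi$ extends to $P$.
Each $\chi_{w,\xi}$ extends to $\cC$ by zero on the components with
$\la\neq0$. We mostly discuss $\cC_Y$; the involution $\theta$ transfers
the results to $\cC_X$.

\subsection{\bf Modules of polynomial type}
The algebra $\cC_Y$ acts on $1\in\sX$ by $\chi=\chi_{w_0,1}$.

\begin{theorem}\label{INDUCED}
(i) The natural maps
$$
\Ind_{\cC_Y}^{\cC}\chi\ \to\ \Ind_{\cC_Y}^{\cA_Y}\chi\ \to\ \sX
$$
are isomorphisms. A basis is $\{\tX_c(1):c\in P\}$.

(ii) Let {\rm sgn} be the character $\tT_i\mapsto-1$,
$\tilde\pi\mapsto\det(\pi)$ of $\tilde\cH$. The natural maps
$$
\Ind_{\cC_X}^{\cC}{\rm sgn}\ \to\ \Ind_{\cC_X}^{\cA_X}{\rm sgn}\ \to\
\Ind_{\tilde\cH}^{\HH}{\rm sgn}
$$
are isomorphisms. A basis is $\{Y_c(1):c\in P\}$.
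\end{theorem}

{\it Proof.}
Let $\mathcal B$ be $\cC$ or $\cA_Y$. The map
$\Ind_{\cC_Y}^{\mathcal B}\chi\to\sX$ is onto by (\ref{atoms}). The algebra
$\mathcal B$ is graded by the $y$-degree, and $\chi(y^\kappa)=1$. Multiplying
homogeneous components on the right by suitable $y^\kappa$, we can write
any vector of the induced module as $A\otimes1$, where $A=Dy^\mu$ and
$D\in\End(\bH)\otimes\C_q[x^b]$. If $A(1)=0$, then $D(T'_{w_0})=0$. Since
$Y_{-\rho}=E_{w_0w_0}\,y^\rho$, this gives $AY_{-\rho}=0$. Hence
$A\otimes1=AY_{-\rho}\otimes1=0$. This proves ($i$). Applying $\theta$ gives
($ii$).\sq

\subsection{\bf Decomposition}
In the rest of this section $q^{1/(2m)}$ is a nonzero complex number.
We write $q^{-\la}\xi$ for $\mu\mapsto q^{-(\la,\mu)}\xi(\mu)$.

\begin{theorem}\label{DECOMP}
Let $\chi_{w,\xi}$ be nondegenerate. Let
$V=\Ind_{\cC_Y}^{\cC}\chi_{w,\xi}=\bigoplus_\la V_\la$ be graded by the
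$x$-degree.

(i) {\sf (Collapse)} One has $\dim V_\la=|W\la|$ if $w_0w\in W_\la$, and
$V_\la=0$ otherwise. In particular, $\dim V=1$ if and only if $w_0w$ lies
in no proper standard parabolic subgroup.

(ii) {\sf (Constituents)} The module $V$ has a descending filtration with
zero intersection and one-dimensional quotients. These quotients are
$\chi_{v,\,q^{-\la}\xi}$, one for each pair $(\la,v)$ with $w_0w\in W_\la$ and
$N(v)\cap R_\la=N(w)\cap R_\la$.

(iii) {\sf (Extension)} If $w=w_0$ and $\xi(Q)=1$, then the action of $\cC$
in $V$ extends to $\HH$. If $q$ is not a root of unity, it extends in no
other case.
\end{theorem}

{\it Proof.}
($i$) The element $y^\rho$ is central in $\cC_Y$ and $\xi(\rho)\ne0$, so we
may invert it before inducing. By Theorem \ref{MAIN}, the part of $\cC$
of $x$-degree $\la$ then becomes $C'_\la\,x^\la\otimes\C[y^b]$. Hence
$V_\la\cong C'_\la\otimes_{C'_0}\C_w$, where $\C_w$ is the diagonal
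character of $C_0'$ at $w$. The module $\C_w$ is the quotient of
$C'_0E_{ww}$ by the span of the $E_{w'w}$ with $N(w')\supsetneq N(w)$.
Therefore
$$
V_\la\cong C'_\la E_{ww}\Big/\sum_{N(w')\supsetneq N(w)}C'_\la E_{w'w}.
$$
By (\ref{incid}), a basis of $V_\la$ consists of those $E_{vw}$ for which
$N(v)$ contains $N(w)\cap R_\la$ but contains none of the sets
$N(w')\cap R_\la$.

The condition $w_0w\in W_\la$ means that $w\la$ is antidominant. If it
fails, then $(\la,w^{-1}\al_i)>0$ for some $i>0$. For $w'=s_iw$ we have
$N(w')=N(w)\cup\{w^{-1}\al_i\}$ and $N(w')\cap R_\la=N(w)\cap R_\la$. So
$V_\la=0$.

If it holds, then the inversion set of every element of $wW_\la$ contains
$R_+\setminus R_\la$. In this case every $w'$ in the sum has
$N(w')\cap R_\la\supsetneq N(w)\cap R_\la$. Conversely, suppose that
$N(v)\cap R_\la\supsetneq N(w)\cap R_\la$. Then the element $w'\in wW_\la$
with $N(w')\cap R_\la=N(v)\cap R_\la$ occurs in the sum. So the basis
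consists of the $E_{vw}$ with $N(v)\cap R_\la=N(w)\cap R_\la$. There are
$|W^\la|=|W\la|$ of them.

($ii$) The element $\phi\,y^\mu\in\cC_Y$ acts in $V_\la$ by
$E_{vw}\mapsto q^{-(\la,\mu)}\xi(\mu)\,\phi E_{vw}$. This action is
triangular, with diagonal characters $\chi_{v,\,q^{-\la}\xi}$. The other
components of $\cC$ increase $(\la,\rho)$. List the basis vectors by
increasing $(\la,\rho)$, and for a given $\la$ by increasing $l(v)$. The
tails of this list span the required submodules.

($iii$) If $\xi(Q)=1$, then $\xi$ is a character of $\Pi\cong P/Q$. The
automorphism $\pi\mapsto\xi(\pi)\pi$ of $\HH$, fixing $X_b$ and $T_i$,
multiplies $Y_b$ and $\tX_b$ by $\xi(b)$. It preserves $\cC$ and turns $\chi$
into $\chi_{w_0,\xi}$. Now apply Theorem \ref{INDUCED}.

Let $q$ not be a root of unity. Then $\HH$ is simple, by the following
standard argument. It is contained in $\C(X)\rtimes\hat W$, and it contains
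$\hat W$ because $s_i=1+(1-X_{\al_i})T_i$. A nonzero ideal contains a
nonzero element $\sum f_{\hw}\hw$ with Laurent polynomial coefficients.
Take one with the fewest terms and with $f_1\ne0$. Its commutators with
the $X_b$ have fewer terms, so they vanish, and the element is a Laurent
polynomial. Its conjugates by translations span a space containing a
monomial, which is invertible.

Suppose that $V$ extends to $\HH$. Then it is faithful. If $w\ne w_0$, then
$x^\rho V=0$ by ($i$), a contradiction. So $w=w_0$. The line $V_0$ is a
joint eigenspace of the central elements $y^\mu$ of $\cH$, so $\cH$
preserves it. Each $T'_i$ acts there by $0$ or $1$. For $\mu\in Q\cap P_+$,
the element $Y_{w_0\mu}=T'_{\st_{w_0\mu}}$ is a product of the $T_i'$, and it
acts in $V_0$ by $\xi(\mu)\ne0$. Hence $\xi(\mu)=1$. Such $\mu$ generate
$Q$.\sq

\subsection{\bf Finite-dimensional modules}
For $\sigma=(\la,\mu)\in\mathbb B$, let $\mathbb T_\sigma\subset\mathbb T$ be
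generated by the $x^{\pm\om_i}$ with $\om_i$ occurring in $\la$ and the
$y^{\pm\om_j}$ with $\om_j$ occurring in $\mu$. There is a homomorphism
$\cC\to C_\sigma\otimes\mathbb T_\sigma$. It is the inclusion on the
components whose bi-degree has support in $\sigma$, and zero on the others.

\begin{theorem}\label{IRR}
(i) The finite-dimensional irreducible $\cC$-modules are exactly the
modules $L\otimes N$, where $\sigma\in\mathbb B$, and $L,N$ are
finite-dimensional irreducible modules over $C_\sigma$ and
$\mathbb T_\sigma$.

(ii) If $q$ is not a root of unity, they are all one-dimensional. They
are the characters $\chi_{w,\xi}$, possibly degenerate, and the characters
$\chi_{w,\xi}\circ\psi$.
\end{theorem}

{\it Proof.}
($i$) The elements $x^{\om_i},y^{\om_j}$ are normal in $\cC$. So in an
irreducible module each of them is zero or invertible. Let $\sigma$ record
the invertible ones. Let $J_i$ be the ideal spanned by the components with
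$(\la,\al_i)>0$. Since $C_{\la,\mu}$ depends only on the supports,
$J_i^2\subset x^{\om_i}\cC$. So if $x^{\om_i}$ acts by zero, then so does
$J_i$. The same applies to $y^{\om_j}$. Dividing $\cC$ by these ideals and
inverting the remaining $x^{\om_i},y^{\om_j}$ gives
$C_\sigma\otimes\mathbb T_\sigma$. Thus our module is some $L\otimes N$.
Conversely, the inverse of an operator in a finite-dimensional space is a
polynomial in it. So every $L\otimes N$ remains irreducible over $\cC$.

($ii$) If $x^{\om_i}$ and $y^{\om_j}$ are both invertible in a space of
dimension $d$, then taking determinants gives $q^{d(\om_i,\om_j)}=1$. This
is impossible because $(\om_i,\om_j)>0$. So the module factors through
$\cC_Y$ or $\cC_X$. In the first case $\mathbb T_\sigma$ is commutative and
$C_\sigma$ consists of triangular matrices. Then $L$ is a diagonal
character, and we get $\chi_{w,\xi}$. The second case reduces to the first
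by passing to the dual module via $\psi$.\sq

\section{\sc Spinor Whittaker function}
We return to a formal $q$ and work over $\FF$. A {\em spinor} is a family
$(f_w)_{w\in W}$ of functions of $x$; we identify it with $\sum_wT_wf_w$.
Then $\cM$ is the space of spinors of Laurent polynomials, and $\cD$ is
the algebra of spinor difference operators with Laurent polynomial
coefficients.

By (\ref{atoms}), the subspace $\sX\subset\cM$ has the following basis,
indexed by $c\in P$: the $w$-component is $x^{c_+}$ if $wc_+=c$, and $0$
otherwise. We call it the {\em spinor-polynomial space} $\sX_{spin}$.
For $A_1$ the basis is $\{1,1\}$, $\{x^k,0\}$, $\{0,x^k\}$ with $k>0$, as in
\cite[Theorem 5.2]{ChO1}. By Theorem \ref{LOCAL}, the $X_b$ are commuting
invertible spinor difference operators that preserve $\sX_{spin}$.

\subsection{\bf The reproducing kernel}
Take a second copy $\sX^\La$ of the polynomial representation, in
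variables $\La_b$, and write $A_\La$ for the action of $A\in\HH$ there.
Call a formal series {\em admissible} if it has the form
$$
\Phi=\sum_{\la\in P_+}\Phi_\la,\qquad
\Phi_\la\in\bH x^\la\otimes\sX^\La_{\la^*},\qquad \Phi_0=S_0\otimes1 .
$$
Let $\{K_c\}$ be the basis of $\sX^\La$ dual to $\{\tX_c(1)\}$ with respect
to $\lan\cdot,\cdot\ran_\circ$. It exists by (\ref{orth}). Define
\begin{equation}\label{omalg}
\Om_{\rm alg}=\sum_{c\in P}\tX_c(1)\otimes K_c
=\sum_{w\in W}T_w\sum_{\la\in P_+}x^\la K_{w\la}(\La).
\end{equation}

\begin{proposition}\label{KERNEL}
The series $\Om_{\rm alg}$ is admissible, and
$A\,\Om_{\rm alg}=A^\diamond_\La\,\Om_{\rm alg}$ for all $A\in\HH$. In
particular, $X_b\,\Om_{\rm alg}=\La_b\,\Om_{\rm alg}$. It is the only
admissible series that satisfies these relations for $A=\tX_c$, $c\in P$.
\end{proposition}

{\it Proof.}
By (\ref{orth}), an admissible series $\Phi$ defines a linear map
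$F:\sX\to\cM$, $F(f)=\lan\Phi,f(\La)\ran_\circ$, with $F(1)=1$. This map
determines $\Phi$. For $D\in\cD$ and $A\in\HH$,
\begin{equation}\label{inter}
D\,\Phi=A^\diamond_\La\,\Phi\ \Leftrightarrow\ DF=FA .
\end{equation}
For $\Om_{\rm alg}$ the map $F$ is the inclusion $\sX\subset\cM$, which gives
the relations. Conversely, if $F$ commutes with all $\tX_c$, then it is
the inclusion, because the $\tX_c(1)$ span $\sX$.\sq

\subsection{\bf Relation to the limiting construction}
We recall what is needed from \cite[Proposition 3.3, Theorem 3.4]{ChO2}.
The components are indexed so that a function $f$ gives the spinor
$(w^{-1}f)_{w\in W}$. Put $\gamma_x=\sum_bq^{(b,b)/2}x^b$, and define
$\gamma_\La$ in the same way. The spinor Whittaker function, defined there
as a Ruijsenaars-Etingof limit of the global spherical function, is
$\Om=(\gamma_x\gamma_\La)^{-1}\Om_{\rm series}$, where $\Om_{\rm series}$ is
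admissible. For every $A\in\HH$, the same limit applied to the image of
$A$ under the duality anti-involution is a spinor difference operator
$\hat A\in\cD$, and
\begin{equation}\label{CO}
\hat A\,\Om=A_\La\,\Om .
\end{equation}
For $A=X_{-b}$, the operator $\hat A$ is the {\em Toda-Dunkl operator}
attached to $b$. For $A=Y_{-c}$, it is the normalized limit of
multiplication by a monomial. It multiplies the $w$-component by
$x^{c_+}$ if $wc_+=c$, and by $0$ otherwise.

\begin{theorem}\label{WHIT}
(i) One has $\Om_{\rm series}=\Om_{\rm alg}$, and
$\gamma_x\hat A\gamma_x^{-1}=\psi(A)$ in $\cD$ for all $A\in\HH$. In
particular, the Toda-Dunkl operators are $\gamma_x^{-1}X_{-b}\,\gamma_x$.

(ii) The operators $\gamma_x\hat A\gamma_x^{-1}$ preserve $\sX_{spin}$.
With the action $A\mapsto\gamma_x\,\hat{\psi(A)}\,\gamma_x^{-1}$, this
module is the extension to $\HH$ of $\Ind_{\cC_Y}^{\cC}\chi$. Equivalently,
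the map
$$
Y_c(1)\mapsto\tX_c(1),\qquad q^{1/(2m)}\mapsto q^{-1/(2m)}
$$
is a bijection $\Ind_{\cC_X}^{\cC}{\rm sgn}\to\sX_{spin}$ that induces
$\theta$ on $\HH$.
\end{theorem}

{\it Proof.}
Conjugation by $\gamma_x$ preserves $\cD$, and
$\gamma_\La A_\La\gamma_\La^{-1}=\tau_+^{-1}(A)_\La$. Since
$\tau_+^{-1}(A)=\psi(A)^\diamond$, relation (\ref{CO}) becomes
$$
(\gamma_x\hat A\gamma_x^{-1})\,\Om_{\rm series}
=\psi(A)^\diamond_\La\,\Om_{\rm series}.
$$
For $A=Y_{-c}$, the operator on the left is
$p_c\,x^{c_+}=\tX_c=\psi(A)$. By Proposition \ref{KERNEL},
$\Om_{\rm series}=\Om_{\rm alg}$. For general $A$, formula (\ref{inter}) now
shows that $\gamma_x\hat A\gamma_x^{-1}$ agrees with $\psi(A)$ on $\sX$. They
are equal by Lemma \ref{REG}. Part ($ii$) follows from ($i$) and
Theorem \ref{INDUCED}.\sq

\rmk
For $A_1$, the map in ($ii$) is that of \cite[Theorem 5.3]{ChO1}. In this
case, for $k>0$,
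$$
K_{k\om}=\frac{q^{k^2/4}\,\overline E_{-k}(\La)}{\prod_{j=1}^k(1-q^j)},\qquad
K_{-k\om}=\frac{q^{k^2/4}\,\La^{-1}\overline E_{k+1}(\La)}
{\prod_{j=1}^k(1-q^j)},
$$
and (\ref{omalg}) is the series found there. The limiting construction is
used only in Theorem \ref{WHIT}. The operators $X_b\in\cD$, the series
(\ref{omalg}) and its symmetries were obtained without it.

\renewcommand\refname{\sc{References}}
\end{document}
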